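# The Navier–Stokes–Fourier–Maxwell limit of the Vlasov–Maxwell–Landau system: $H^2$ data, polynomial tails, large solutions and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-species Vlasov–Maxwell–Landau system with Coulomb potential in $\mathbb R^3$, in the diffusive scaling. We prove global existence, uniformly in the Knudsen number $\varepsilon\in(0,1]$, for data that are small in a polynomially weighted $H^2_xL^2_v$ space. For large data and small $\varepsilon$, the solution exists on any finite or infinite interval on which the limiting fluid solution is regular. The incompressible and electromagnetic variables converge at the sharp rate $O(\varepsilon)$, uniformly in time, even for ill-prepared data.

## 1. Introduction

### 1.1. Setting

Let $x,v\in\mathbb R^3$, $0<\varepsilon\le1$ and $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. The Landau–Coulomb operator is
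$$Q(G,F)=\nabla_v\cdot(a[G]\nabla_vF-b[G]F)=a[G]:\nabla_v^2F+8\pi GF,$$
where $a[G]=\Phi*G$, $b[G]=(\nabla\cdot\Phi)*G$ and $\Phi(v)=|v|^{-1}(I-v\otimes v/|v|^2)$. The densities $F^\pm=M+\varepsilon g^\pm$ solve
$$\partial_tF^\pm+\varepsilon^{-1}v\cdot\nabla_xF^\pm\pm(E+\varepsilon^{-1}v\times B)\cdot\nabla_vF^\pm=\varepsilon^{-2}Q(F^++F^-,F^\pm),$$
coupled to Maxwell's equations.

For a pair $g=(g^+,g^-)$, put $\bar g=g^++g^-$, $qg=(g^+,-g^-)$ and $[\phi,g]=\sum_\pm\int\phi^\pm g^\pm dv$. Scalars are identified with pairs having equal components. The system for $U=(g,E,B)$ is
$$\begin{gathered}
\varepsilon\partial_tg+v\cdot\nabla_xg-qE\cdot vM=\varepsilon^{-1}\mathcal Lg+\Gamma_Ug,\\
\partial_tE-\nabla\times B=-j,\quad\partial_tB+\nabla\times E=0,\quad\nabla\cdot E=n,\quad\nabla\cdot B=0.
\end{gathered}\tag{1.1}$$
Here $n=[1,qg]$, $j=\varepsilon^{-1}[qv,g]$, and
$$\mathcal Lh=2Q(M,h)+Q(\bar h,M),\qquad\Gamma_Uh=Q(\bar g,h)-q(\varepsilon E+v\times B)\cdot\nabla_vh.$$
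Initial data $U_0$ are always assumed to satisfy the two divergence constraints.

Let $\rho=\frac12[1,g]$, $u=\frac12[v,g]$, $\theta=\frac16[|v|^2-3,g]$, and
$$\mathbf Pg=\Big(\rho+\tfrac12qn+u\cdot v+\theta\tfrac{|v|^2-3}2\Big)M,\qquad g^\perp=g-\mathbf Pg.$$
With $\mathbb P$ the Leray projector, define the slow variables $V$ and the acoustic variables $Z$ by
$$V=(w,\vartheta,n,E,B),\quad w=\mathbb Pu,\quad\vartheta=\tfrac35\theta-\tfrac25\rho;\qquad Z=(p,z)=(\rho+\theta,\ u-w).$$
The limit is the two-fluid Navier–Stokes–Fourier–Maxwell system with Ohm's law:
$$\begin{gathered}
\partial_tw-\mu\Delta w+\mathbb P\nabla\cdot(w\otimes w)=\tfrac12\mathbb P(nE+j\times B),\qquad\partial_t\vartheta-\kappa\Delta\vartheta+\nabla\cdot(w\vartheta)=0,\\
\partial_tE-\nabla\times B=-j,\quad\partial_tB+\nabla\times E=0,\quad\nabla\cdot E=n,\quad\nabla\cdot B=\nabla\cdot w=0,\\
j=nw+\sigma(E-\tfrac12\nabla n+w\times B).
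\end{gathered}\tag{1.2}$$
The constants $\mu,\kappa,\sigma>0$ are defined in (2.8). We mark solutions of (1.2) with a superscript $\circ$.

### 1.2. Previous results

Jiang and Lei [15] proved uniform global bounds for (1.1) and convergence to (1.2), without a rate. They assume that $(M^{-1/2}g_0,E_0,B_0)$ is small with $N\ge6$ space derivatives, with a further Gaussian weight on the kinetic part, and small in $\dot H^{-1/2}_x$. To my knowledge this is still the best result on this limit for Landau collisions.

For $\varepsilon=1$, Duan [10], Lei–Zhao [18] and Wang [22] constructed global solutions in $\mathbb R^3$ for small data of high regularity with Gaussian decay. Cao, Deng and Li [5] allow polynomial tails on the torus, for data small in a weighted $H^6_{x,v}$ norm and finite in the corresponding $H^7_{x,v}$ norm.

For Boltzmann collisions, see [2] for renormalized solutions and [16, 17, 21, 23] for small smooth solutions. For hard spheres and small data in a weighted $H^9\cap L^1$ class, Yang and Zhong [24] bound the error in $H^2$-type norms by $\varepsilon|\log\varepsilon|^2(1+t)^{-1/2}+(1+t/\varepsilon)^{-1}$. For well-prepared data their bound is $\varepsilon|\log\varepsilon|(1+t)^{-1/2}$. For the Boltzmann equation without fields, Gallagher and Tristani [11] proved convergence on the lifespan of a large fluid solution.

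### 1.3. New results

Let $a_0=a[M]$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Set
$$|h|_l=\|\langle v\rangle^lh\|_{L^2_v},\qquad|h|_{*,l}^2=\int\langle v\rangle^{2l}\big(a_0\nabla_vh\cdot\nabla_vh+\langle v\rangle^{-3}h^2\big)dv,$$
and $|U|_l^2=|g|_l^2+|E|^2+|B|^2$. Double bars denote the $L^2_x$ norms of velocity norms, and $L^pY$ means $L^p_tY_x$. Fix $k\ge10$ and put
$$\|U\|_X^2=\|U\|_{k+12}^2+\|\nabla_x^2U\|_k^2,\qquad\|g\|_{X_*}^2=\|g\|_{*,k+12}^2+\|\nabla_x^2g\|_{*,k}^2.$$

A *solution* of (1.1) is a distributional solution with $U\in C_tX$ and $g\in L^2X_*$ on compact time intervals. A solution of (1.2) is *regular* on $[0,T)$ if $V^\circ\in L^\infty H^2\cap L^2L^\infty$. For finite $T$ this just means $V^\circ\in L^\infty H^2$.

Both theorems assert the following estimates, where $\iota=\|V(0)-V^\circ(0)\|_{L^2}$:
$$\sup_{t<T}\big(\|U\|_X^2+t\|\nabla_xU\|_k^2\big)+\int_0^T\Big(\frac{\|g^\perp\|_{X_*}^2}{\varepsilon^2}+\|\nabla_x\mathbf Pg\|_{H^1}^2+\|E\|_{H^{3/2}}^2+\|\nabla B\|_{H^{1/2}}^2\Big)dt\le C\|U_0\|_X^2,\tag{1.3}$$
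$$\sup_{0\le t<T}\|V-V^\circ\|_{L^2}\le C(\varepsilon+\iota),\qquad\|Z\|_{L^2L^\infty}\le C\sqrt{\varepsilon\log(2/\varepsilon)}.\tag{1.4}$$

**Theorem A (small data).** There are $\delta_*,C>0$, depending only on $k$, such that the following holds for $0<\varepsilon\le1$ and $\|U_0\|_X\le\delta_*$. System (1.1) has a unique global solution. System (1.2) has a regular solution on $[0,\infty)$ with $V^\circ(0)=V(0)$. Estimates (1.3) and (1.4) hold with $T=\infty$ and $\iota=0$. The rate $\varepsilon$ in (1.4) cannot be replaced by $o(\varepsilon)$.

**Theorem B (large data).** For every $R>0$ there are $\varepsilon_R,C>0$, depending only on $k$ and $R$, such that the following holds. Let $V^\circ$ be a regular solution of (1.2) on $[0,T)$, $T\le\infty$. Assume
$$\|V^\circ\|_{L^\infty H^2\cap L^2L^\infty}\le R,\qquad\|U_0\|_X\le R,\qquad\varepsilon+\iota\le\varepsilon_R.$$
Then (1.1) has a unique solution on $[0,T)$, and (1.3) and (1.4) hold.

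In both theorems, $F^\pm\ge0$ if this holds initially. The estimates describe the whole distribution, because
$$g=\Big(\tfrac12qn+w\cdot v+\vartheta\tfrac{|v|^2-5}2\Big)M+\Big(z\cdot v+p\tfrac{|v|^2}5\Big)M+g^\perp.$$

Compared with [15]:

* Six derivatives are replaced by two, and Gaussian decay by polynomial decay. To my knowledge this is new even for $\varepsilon=1$.
* No negative Sobolev norm is needed.
* Theorem B does not require small data.
* The convergence has a sharp rate, valid down to $t=0$, with no preparation of $Z(0)$ or $g_0^\perp$.

We do not address higher norms, or the faster time decay available under low-frequency assumptions. The weights are not optimized.

### 1.4. Method

We split $g$ into a Gaussian part and a polynomial part, following [3, 4, 12], and restart the splitting at an arbitrary time. The current of the polynomial part appears to lose derivatives in Maxwell's equations. Two estimates remove this loss exactly.

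First, electromagnetic waves are damped at the rate $\langle\varepsilon\xi\rangle^{-1}$, rather than the rate $\langle\varepsilon\xi\rangle^{-2}$ given by moment estimates. For hard spheres this rate is known from spectral analysis [19, 24]; we obtain it from a test function concentrated on resonant velocities. Second, the current gains the matching half derivative by velocity averaging, which we prove by an energy argument in the spirit of [1].

The velocity growth caused by the electric field then requires only $E\in L^{3/2}L^\infty$, and this follows from dispersion. Our treatment of acoustic waves uses ideas from [7, 9, 20].

Constants never depend on $T$, and they depend on $\varepsilon$ only where indicated.

## 2. Estimates in velocity

Let $\langle\cdot,\cdot\rangle_M$ and $|\cdot|_M$ be the product and norm of $L^2(M^{-1}dv)$. The projection $\mathbf P$ is orthogonal for this product. Put
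$$|M\phi|_{*,M}^2=\int M\big(a_0\nabla\phi\cdot\nabla\phi+\langle v\rangle^{-1}\phi^2\big)dv.$$
We use the following classical facts [8, 13, 14]. The operator $\mathcal L$ is symmetric for $\langle\cdot,\cdot\rangle_M$, we have $\mathbf P\mathcal L=\mathcal L\mathbf P=0$ and $\mathbf PQ(\bar g,g)=0$, and
$$a_0\zeta\cdot\zeta\approx\langle v\rangle^{-3}(|\zeta|^2+|v\times\zeta|^2),\qquad-\langle\mathcal Lf,f\rangle_M\approx|f^\perp|_{*,M}^2.\tag{2.1}$$
For every $l$ we have $|f|_l\lesssim|f|_M$ and $|f|_{*,l}\lesssim|f|_{*,M}$.

Write $\mathcal L=\mathcal A+\mathcal B$, where
$$\mathcal Ah=Q(\bar h,M)+\lambda_0Mh,\qquad\mathcal Bh=2Q(M,h)-\lambda_0Mh,$$
and $\lambda_0$ is a large constant. Let $(\cdot,\cdot)_l$ be the product associated with $|\cdot|_l$. The next estimates are of the type proved in [6].

**Lemma 1.** Let $l\ge0$.

(a) $\mathcal Lh$ is the $v$-divergence of a field with $|\cdot|_k$ norm $\lesssim|h|_{*,k}$. Also $\Gamma_Uh$ is the $v$-divergence of a field with $|\cdot|_l$ norm $\lesssim|U|_4|h|_{*,l+3}$.

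(b) $|(\Gamma_Ur,h)_l|\lesssim|U|_4|r|_{*,l+3}|h|_{*,l}$.

(c) $|(\Gamma_Uh,h)_l|\lesssim|U|_4|h|_{*,l}^2+\varepsilon|E||h|_l^{4/3}|h|_{*,l}^{2/3}$.

(d) $(\mathcal Bh,h)_l\le-c|h|_{*,l}^2$ for $l\in\{k,k+12\}$.

(e) $|\langle v\rangle\mathcal Ah|_M\lesssim|h|_4$ and $|\langle v\rangle\Gamma_U\mathbf Ph|_M\lesssim|U|_4|\mathbf Ph|$.

*Proof.* Cauchy–Schwarz gives $\int|v-v_*|^{-1}\langle v_*\rangle^2|G(v_*)|dv_*\lesssim\langle v\rangle^{-1}|G|_4$. Since $\Phi(v-v_*)v=\Phi(v-v_*)v_*$, both $|a[|G|]|$ and $a[|G|]v\cdot v$ are $\lesssim\langle v\rangle^{-1}|G|_4$. By (2.1),
$$\pm a[G]\le a[|G|]\le C|G|_4\,a_0.\tag{2.2}$$

Split the kernel $\nabla\cdot\Phi=-2v/|v|^3$ at $|v|=1$. By Young's inequality, $\langle v\rangle^2b[G]$ has norm $\lesssim|G|_4$ in $L^3+L^\infty$. Sobolev's inequality then gives
$$|b[G]r|_l\lesssim|G|_4\|\langle v\rangle^{l-2}r\|_{H^1_v}\lesssim|G|_4|r|_{*,l-1/2}.\tag{2.3}$$
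These bounds prove (a), and the collision part of (b) after one integration by parts. The force part of (b) follows from $|\nabla r|+|v\times\nabla r|\lesssim\langle v\rangle^{3/2}(a_0\nabla r\cdot\nabla r)^{1/2}$.

For (c), bound the diffusion term by (2.2), and write the drift term as
$$\int b[G]h\cdot\nabla(\langle v\rangle^{2l}h)=4\pi\int G\langle v\rangle^{2l}h^2+\tfrac12\int h^2\,b[G]\cdot\nabla\langle v\rangle^{2l}.$$
The first integral is at most $|G|_3\|\langle v\rangle^{l-3/2}h\|_{L^4}^2$, and (2.3) bounds the second. The magnetic term vanishes because the weight is radial. The electric term is $O(\varepsilon|E||h|_{l-1/2}^2)$, and $|h|_{l-1/2}^2\le|h|_l^{4/3}|h|_{l-3/2}^{2/3}$.

For (d), let $\varpi=\langle v\rangle^{-2l}$ with $l>0$. We have $\operatorname{tr}a_0\gtrsim\langle v\rangle^{-1}$ and $a_0v\cdot v\lesssim\langle v\rangle^{-1}$. Hence
$$Q(M,\varpi)=a_0:\nabla^2\varpi+8\pi M\varpi\le-c\langle v\rangle^{-3}\varpi+C\mathbf 1_{|v|\le C}.\tag{2.4}$$
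Since $Q(M,h)=\nabla\cdot(a_0(\nabla h+vh))$, for $h=\varpi\phi$ we get
$$(Q(M,h),h)_l=-\int\varpi\,a_0\nabla\phi\cdot\nabla\phi+\tfrac12\int Q(M,\varpi)\phi^2.$$
This gives (d) for large $\lambda_0$. Finally, (e) follows from (2.2) and the nondivergence form of $Q$. ∎

Put $|G|_-=\|\langle v\rangle^4G\|_{H^{-1}_v}$. Then
$$|\mathbf PG|\lesssim|G|_-,\qquad|\mathcal Lh|_-+|\mathcal Bh|_-\lesssim|h|_{*,k},\qquad|\Gamma_Uh|_-\lesssim|U|_4|h|_{*,k}.\tag{2.5}$$

**Commutators.** For $|\alpha|=m\in\{1,2\}$, the commutator $\partial_x^\alpha\Gamma_Ur-\Gamma_U\partial_x^\alpha r$ is a sum of terms $\Gamma_{\partial^\beta U}\partial^{\alpha-\beta}r$ with $0\ne\beta\le\alpha$. These are controlled by Lemma 1(a), (b) and
$$\big\||\partial^\beta U|_4\,|\partial^{\alpha-\beta}r|_{*,k+3}\big\|_{L^2_x}\lesssim\|\nabla_x^mU\|_k\|r\|_{X_*}.\tag{2.6}$$
To prove (2.6), apply $\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^3}\lesssim\|\nabla\varphi\|_{L^2}^{1/2}\|\nabla^2\varphi\|_{L^2}^{1/2}$ for each $v$. Minkowski's inequality and Cauchy–Schwarz give
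$$\big\||r|_{*,k+3}\big\|_{L^\infty_x}+\big\||\nabla_xr|_{*,k+3}\big\|_{L^3_x}\lesssim\|\nabla_xr\|_{*,k+6}^{1/2}\|\nabla_x^2r\|_{*,k}^{1/2}.$$
Integration by parts gives $\|\nabla_xr\|_{*,k+6}\lesssim\|r\|_{X_*}$. Now use Hölder's inequality and $\dot H^1\subset L^6$.

**Burnett functions.** Let
$$\psi_1=v\otimes v-\tfrac13|v|^2I,\qquad\psi_2=\tfrac12(|v|^2-5)v,\qquad\psi_3=qv.$$
By (2.1) and the Lax–Milgram theorem, there are unique $\phi_i$ with $|M\phi_i|_{*,M}<\infty$, $\mathbf P(M\phi_i)=0$ and $-\mathcal L(M\phi_i)=M\psi_i$.

**Lemma 2.** We have $|\phi_i|_{-8}+|\nabla\phi_i|_{-8}<\infty$. Moreover,
$$[\phi_i,\mathcal Lh]=-[\psi_i,h]\qquad\text{whenever }|h|_{*,k}<\infty.\tag{2.7}$$

*Proof.* Each scalar component $\phi$ of $\phi_i$ solves $-2\nabla\cdot(Ma_0\nabla\phi)=Mr$, where $|r|\lesssim\langle v\rangle^3+M|\phi_i|$ by (2.2). Let $\varpi=\langle v\rangle^{-13}$, $\tau=(1+\varpi/(LM))^{-1}$ with $L\ge1$, and $\beta=\tau\varpi/M$.

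As a function of $\varpi/M$, $\beta$ is concave with derivative $\tau^2$. Hence $Q(M,M\beta)=\nabla\cdot(Ma_0\nabla\beta)\le\tau^2Q(M,\varpi)$. Also $\beta\le L$ and $a_0\nabla\beta\cdot\nabla\beta\lesssim L^2\langle v\rangle^{-1}$, so $\beta\phi$ is an admissible test function. Testing with it and using (2.4),
$$\int\tau^2\varpi\big(a_0\nabla\phi\cdot\nabla\phi+\langle v\rangle^{-3}\phi^2\big)\lesssim\int_{|v|\le C}\phi^2+\int\tau\varpi|r||\phi|.$$
Since $\int\varpi\langle v\rangle^3r^2<\infty$, the left side is bounded independently of $L$. Let $L\to\infty$ to get the first claim. Identity (2.7) holds for $h\in C_c^\infty$ by symmetry, and extends by density and Lemma 1(a). ∎

With all tensor indices contracted, the transport coefficients are
$$\mu=\tfrac1{20}[\phi_1,M\psi_1],\qquad\kappa=\tfrac1{15}[\phi_2,M\psi_2],\qquad\sigma=\tfrac13[\phi_3,M\psi_3].\tag{2.8}$$

## 3. Local solutions

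Weighted energy identities are justified by mollifying in $x$ and multiplying the weight by a radial cutoff $\chi(v/L)$. After the integrations by parts in Lemma 1, the cutoff errors vanish as $L\to\infty$ by dominated convergence. These identities also upgrade weak continuity in time to strong continuity.

**Lemma 3.** There are $\delta_1>0$ and times $T_\varepsilon>0$ such that every datum with $\varepsilon\|U_0\|_X\le\delta_1$ has a solution on $[0,T_\varepsilon]$. A solution with $\varepsilon\|U\|_{L^\infty X}\le2\delta_1$ is the only solution with its datum, and it preserves $F^\pm\ge0$.

*Proof.* Given $U$ with $\varepsilon\|U\|_{L^\infty X}\le2\delta_1$, define $U'$ with datum $U_0$ by Maxwell's evolution equations with the current of $g$, and by
$$\varepsilon\partial_tg'+v\cdot\nabla_xg'=\varepsilon^{-1}\mathcal Bg'+\Gamma_Ug'+\varepsilon^{-1}\mathcal Ag+qE\cdot vM.$$
To solve this linear equation, restrict it to $|v|<L$ with Dirichlet conditions and project onto frequencies $|\xi|\le L$. The result is a standard variational parabolic problem. For small $\delta_1$, Lemma 1 and (2.6) give, uniformly in $L$,
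$$\tfrac d{dt}\|U'\|_X^2+c\varepsilon^{-2}\|g'\|_{X_*}^2\le C_\varepsilon(\|U'\|_X^2+\|U\|_X^2).$$
Let $L\to\infty$. For small $T_\varepsilon$ we obtain $\varepsilon\|U'\|_{L^\infty X}\le2\delta_1$ and $\|g'\|_{L^2X_*}\le C\delta_1$.

For two inputs, the same estimates give
$$\tfrac d{dt}\|U_1'-U_2'\|_k^2\le C_\varepsilon\|U_1'-U_2'\|_k^2+(C_\varepsilon+C\|g_2'\|_{X_*}^2)\|U_1-U_2\|_k^2.$$
So $U\mapsto U'$ is a contraction for $\sup_t\|\cdot\|_k$ when $\delta_1$ and $T_\varepsilon$ are small, and the ball is complete for this metric. The difference estimate uses only the smallness of $U_1$, so it also proves uniqueness. The constraints propagate because $\partial_tn+\nabla\cdot j=0$.

Finally, $F$ solves $\varepsilon\partial_tF+v\cdot\nabla_xF=2\varepsilon^{-1}Q(M,F)+\Gamma_UF$. Test this with $\langle v\rangle^{2k}\min(F,0)$. The integrals are finite because $M\le\varepsilon|g|$ where $F<0$. Lemma 1(c), (d) give $\frac d{dt}\|\min(F,0)\|_k^2\le C_\varepsilon\|\min(F,0)\|_k^2$. ∎

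## 4. The estimate at one frequency

Let $U$ be a solution on $[0,T]$, and fix $s\in[0,T]$. Put $S_1=\Gamma_U\mathbf Pg$ and $S_2=\Gamma_Ug^\perp$. Integration by parts in $v$ gives
$$\mathcal F:=\varepsilon^{-1}\mathbf P(S_1+S_2)=\Big(\tfrac12(nE+j\times B)\cdot v+\tfrac\varepsilon6\,j\cdot E\,(|v|^2-3)\Big)M.\tag{4.1}$$

On $[s,T]$, solve the linear equation
$$\varepsilon\partial_tf+v\cdot\nabla_xf=\varepsilon^{-1}(\mathcal Bf+\mathcal Ag)+qE\cdot vM+S_1,\qquad f(s)=0.$$
Its sources lie in $L^\infty_tH^2_xL^2(M^{-1}dv)$ by Lemma 1(e), and $|f|_M^2-\langle\mathcal Bf,f\rangle_M\gtrsim|f|_{*,M}^2$. The approximation used in Lemma 3 therefore gives a solution for which $\|\partial_x^\alpha f\|_M$ is continuous and $\|\partial_x^\alpha f\|_{*,M}\in L^2_t$, for $|\alpha|\le2$.

Set $h=g-f$. Then $h(s)=g(s)$ and
$$\varepsilon\partial_tf+v\cdot\nabla_xf-qE\cdot vM=\varepsilon^{-1}(\mathcal Lf+\mathcal Ah)+S_1,\tag{4.2}$$
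$$\varepsilon\partial_th+v\cdot\nabla_xh=\varepsilon^{-1}\mathcal Bh+S_2.\tag{4.3}$$

In the rest of this section, every function stands for its Fourier transform in $x$ at a frequency $\xi\ne0$. Put $\omega=\xi/|\xi|$, $\gamma=\langle\varepsilon\xi\rangle^{-1}$, and
$$\mathsf m^2=\gamma^2|\xi|^2|\mathbf Pg|^2+\gamma|E|^2+\gamma|\xi|^2\langle\xi\rangle^{-2}|B|^2,$$
$$d_0=\varepsilon^{-1}|h|_{*,k}+|\langle v\rangle S_1|_M+|S_2|_-,\qquad d=d_0+\varepsilon^{-1}|f^\perp|_{*,M}.$$

**Proposition 4.** For $t\in[s,T]$ and almost every $\xi$,
$$|f(t)|_M^2+|(E,B)(t)|^2+\int_s^t(d^2+\mathsf m^2)\lesssim\mathcal R:=|U(s)|_k^2+|h(t)|_k^2+\int_s^t\big(d_0^2+|\mathcal F||\mathbf Pg|\big).$$

*Proof.* Time integrals are over $[s,t]$. Let $\mathcal R'=|U(s)|_k^2+|U(t)|_k^2+\int d^2$. We have $|g^\perp|_{*,k}\lesssim\varepsilon d$ and $|j|\lesssim d$. By (2.5),
$$\varepsilon\partial_tg+iv\cdot\xi g-qE\cdot vM=G,\qquad|G|_-\lesssim d.\tag{4.4}$$
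The first two steps prove
$$\int\mathsf m^2\lesssim\mathcal R'.\tag{4.5}$$

*Step 1: moment estimates.* Let
$$Y=(I-\mathbf P)(iv\cdot\xi\,\mathbf Pg)-qE\cdot vM=\big(\psi_1:(i\xi\otimes u)+\psi_2\cdot i\xi\theta+\psi_3\cdot(\tfrac i2\xi n-E)\big)M.\tag{4.6}$$
The three terms are orthogonal. Gauss's law gives $|E-\frac i2\xi n|^2=|E|^2+|n|^2+\frac14|\xi|^2|n|^2$. Hence $|Y|_M^2\approx|\xi|^2|(u,\theta,n)|^2+|E|^2$.

Consider the finite-dimensional space of pairs of polynomials of degree at most three, multiplied by $M$. Choose $C_c^\infty$ test functions biorthogonal to a basis of it. They define a fixed finite-rank operator $\Theta$ that equals $I-\mathbf P$ on this space and satisfies $|\Theta G|_M\lesssim|G|_-$. In particular, $\Theta g=\Theta g^\perp=O(\varepsilon d)$. Applying $\Theta$ and $\mathbf P$ to (4.4) gives
$$\begin{gathered}
\varepsilon\partial_t\Theta g+Y=O(d/\gamma),\qquad\varepsilon\partial_tu+i\xi(\rho+\theta)=O(d/\gamma),\\
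\varepsilon\partial_t\rho+i\xi\cdot u=0,\qquad\varepsilon|\partial_t\mathbf Pg|\lesssim|\xi||\mathbf Pg|+d/\gamma.
\end{gathered}\tag{4.7}$$

Put $I_1=\int\gamma^2|Y|_M^2$ and $I_2=\int\gamma^2|\xi|^2(|\rho|^2+\langle\xi\rangle^{-2}|B|^2)$. Pair the first equation of (4.7) with $\gamma^2Y$ and integrate by parts in time. Since $\varepsilon\gamma\le\langle\xi\rangle^{-1}$, the boundary terms are $O(\mathcal R')$, and
$$\varepsilon\gamma^2|\Theta g|_M|\partial_tY|_M\lesssim d\big(\gamma|\xi||\mathbf Pg|+\gamma|\xi|\langle\xi\rangle^{-1}|B|+d\big).$$
Thus $I_1\lesssim\mathcal R'+\sqrt{\mathcal R'(I_1+I_2)}$.

Next pair the equation for $u$ with $\gamma^2i\xi\rho$, and Ampère's law with $\gamma^2\langle\xi\rangle^{-2}i\xi\times B$. Integrate by parts in time, using the equation for $\rho$ and Faraday's law. This gives $I_2\lesssim\mathcal R'+I_1$. Therefore $I_1+I_2\lesssim\mathcal R'$.

This proves (4.5) when $\varepsilon|\xi|\le1$. When $\varepsilon|\xi|>1$, we have $|\omega\cdot E|\le|n|\lesssim\gamma|\xi||\mathbf Pg|$, so only the transverse fields remain.

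*Step 2: resonant damping for $\varepsilon|\xi|>1$.* Fix a real unit vector $e\perp\omega$ and put $W_\pm=(E\mp\omega\times B)\cdot e$. Then
$$(\partial_t\pm i|\xi|)W_\pm=-j\cdot e=O(d).\tag{4.8}$$
Let $\delta=\gamma^{1/3}$ and $y=v\cdot\omega-\varepsilon$. Fix a nonzero even function $0\le\chi\in C_c^\infty(-1,1)$, and set
$$\varphi(v)=\delta^{-1}\chi(y/\delta)\,(v\cdot e)\,\chi(|v\times\omega|^2),\qquad r=[q\varphi,g].$$

The function $\varphi$ is odd in $v\cdot e$. Hence $q\varphi$ and $qy\varphi$ annihilate $\mathbf Pg$, and $\int\varphi vM\,dv=c_0e$ with $c_0\approx1$. Also $\varphi$ is supported in $|v|\le3$, with $\|\varphi\|_{L^2}\lesssim\delta^{-1/2}$ and $\|\varphi\|_{H^1}\lesssim\delta^{-3/2}=\gamma^{-1/2}$.

Since $\chi$ is even, $(y/\delta)\chi(y/\delta)=\partial_y(\delta\chi_1(y/\delta))$ for some $\chi_1\in C_c^\infty(-1,1)$. Integrating by parts in $v$,
$$|\xi|\,|[qy\varphi,g]|\lesssim|\xi|\delta^{3/2}\varepsilon d\le\gamma^{-1/2}d.$$
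Testing (4.4) with $q\varphi$ therefore gives
$$c_0(W_++W_-)=\varepsilon(\partial_t+i|\xi|)r+O(\gamma^{-1/2}d).$$

Multiply this by $\gamma\overline{W_+}$ and integrate in time. We have $\gamma|r|\lesssim\min(|U|_k,d)$. So, after integration by parts and (4.8), the term containing $r$ is $O(\mathcal R')$. For the cross term, use
$$2i|\xi|W_-\overline{W_+}=\partial_t(W_-\overline{W_+})+O(d|W|),\qquad|W|=|W_+|+|W_-|.$$
We obtain $\int\gamma|W_+|^2\lesssim\mathcal R'+\int d\,\gamma^{1/2}|W|$. Taking $y=v\cdot\omega+\varepsilon$ gives the same bound for $W_-$. Cauchy–Schwarz, applied for two orthogonal choices of $e$, completes the proof of (4.5).

*Step 3: averaging.* Let $j_h=\varepsilon^{-1}[qv,h]$. We claim that
$$\int\gamma^{-1}|j_h|^2\lesssim\mathcal R.\tag{4.9}$$
For $\eta\in\mathbb R$, put $\mathsf h(t,\eta)=[qve^{-i\eta v\cdot\omega},h]$. Define $\mathsf G$ in the same way from the right side of (4.3). Then
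$$\varepsilon\partial_t\mathsf h-|\xi|\partial_\eta\mathsf h=\mathsf G.$$
The integrals of $\langle v\rangle^{-6}$ over planes are uniformly bounded. So Plancherel's theorem and (2.5) give
$$\|\mathsf h\|_{H^1_\eta}\lesssim|h|_k,\qquad\|\langle\eta\rangle\mathsf h\|_{L^2_\eta}\lesssim\varepsilon d_0,\qquad\|\langle\eta\rangle^{-1}\mathsf G\|_{L^2_\eta}\lesssim d_0.$$
The energy identity on the half-line $\eta>0$ is
$$\varepsilon\frac d{dt}\int_0^\infty|\mathsf h|^2d\eta+|\xi||\mathsf h(t,0)|^2=2\operatorname{Re}\int_0^\infty\mathsf G\cdot\overline{\mathsf h}\,d\eta\lesssim\varepsilon d_0^2.$$
Since $\mathsf h(t,0)=\varepsilon j_h$, this gives $\varepsilon|\xi|\int|j_h|^2\lesssim\mathcal R$. Together with $|j_h|\lesssim d_0$, it proves (4.9).

*Step 4: energy.* Let $H=\varepsilon^{-2}\mathcal Ah+\varepsilon^{-1}S_1$, so that $|\langle v\rangle H|_M\lesssim d_0/\varepsilon$. In the energy identity for (4.2) and Maxwell's equations, the current of $f$ cancels:
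$$\tfrac12\tfrac d{dt}\big(|f|_M^2+|E|^2+|B|^2\big)+c\varepsilon^{-2}|f^\perp|_{*,M}^2\le\operatorname{Re}\langle H,f\rangle_M+|j_h||E|.$$
Write $f=(f^\perp-\mathbf Ph)+\mathbf Pg$. The first part contributes $O(d_0d)$. If $\varepsilon|\xi|>1$, the second contributes $O(d_0\mathsf m)$.

If $\varepsilon|\xi|\le1$, apply $\mathbf P$ to (4.3) and use $\mathbf P\mathcal B=-\mathbf P\mathcal A$:
$$\mathbf PH=\mathcal F-\partial_t\mathbf Ph-i\varepsilon^{-1}\mathbf P(v\cdot\xi h).$$
With the last bound of (4.7), this yields
$$\langle H,\mathbf Pg\rangle_M=-\tfrac d{dt}\langle\mathbf Ph,\mathbf Pg\rangle_M+O\big(|\mathcal F||\mathbf Pg|+d_0(d+\mathsf m)\big).$$

In both cases, (4.5) and (4.9) give
$$|f(t)|_M^2+|(E,B)(t)|^2+\int d^2\lesssim\mathcal R+\sqrt{\mathcal R\mathcal R'}.$$
The left side plus $\mathcal R$ controls $\mathcal R'$. Hence $\mathcal R'\lesssim\mathcal R$, and the proposition follows. ∎

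## 5. Nonlinear estimates

From now on $\nabla=\nabla_x$, and $\|U\|_{L^p}$ is the $L^p_x$ norm of $|U|_4$. Let $l_0=k+12$ and $l_1=l_2=k$. For $m=0,1,2$, put
$$\mathcal E_m=\|\nabla^mU\|_{l_m}^2,\qquad\mathcal D_m=\varepsilon^{-2}\|\nabla^mg^\perp\|_{*,l_m}^2+\int|\xi|^{2m}\mathsf m^2d\xi,\qquad\mathcal D=\mathcal D_0+\mathcal D_2.$$
We have $\gamma\ge\langle\xi\rangle^{-1}$, and $|\hat n|\le|\hat E|$ for $|\xi|\le1$. Therefore
$$\|\nabla\mathbf Pg\|_{H^1}^2+\|E\|_{H^{3/2}}^2+\|\nabla B\|_{H^{1/2}}^2+\mathcal E_1\lesssim\mathcal D,\qquad\|\nabla^m(n,j)\|_{L^2}^2\lesssim\mathcal D_m.\tag{5.1}$$

For a solution on $[0,T]$, define
$$K^2=\sup_{[0,T]}\|U\|_X^2+\int_0^T\mathcal D,\qquad\Lambda=\|U\|_{L^2L^\infty}+\|(E,B)\|_{L^\infty H^{7/4}}.$$
For a small constant $\delta_0\le\min(1,\delta_1)$, we work under the hypothesis
$$\varepsilon K\le\delta_0,\qquad\varepsilon\int_0^T\|E\|_{L^\infty}^{3/2}dt\le1.\tag{H}$$
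Below, $C(\cdot)\ge1$ denotes a nondecreasing function.

**Proposition 5.** Under (H),
$$K\le C(\Lambda)\|U_0\|_X,\qquad\sup_{[0,T]}t\mathcal E_1+\int_0^Tt\mathcal D_1\,dt\le C(K)K^2.\tag{5.2}$$

*Proof.* Fix $m$ and $s\le t$, and use the splitting started at time $s$. Let
$$I_h=\sup_{[s,t]}\|\nabla^mh\|_{l_m}^2+\varepsilon^{-2}\int_s^t\|\nabla^mh\|_{*,l_m}^2,$$
$$I=I_h+\sup_{[s,t]}\mathcal E_m+\int_s^t\big(\mathcal D_m+\varepsilon^{-2}\|\nabla^mf^\perp\|_{*,M}^2\big).$$
Both quantities are finite.

Write $g^\perp=h+r$, where $r=f^\perp-\mathbf Ph$. Then $|r|_{*,l_m+3}\lesssim|f^\perp|_{*,M}+|h|_{*,k}$, and likewise for derivatives. For $|\alpha|=m$, the term $\partial^\alpha S_2$ is the sum of $\Gamma_U\partial^\alpha h$, $\Gamma_U\partial^\alpha r$ and a commutator acting on $g^\perp$. In the energy estimate for (4.3), bound these by Lemma 1(c), Lemma 1(b) and (2.6), respectively. For the electric term, use
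$$|E||h|_l^{4/3}|h|_{*,l}^{2/3}\le\eta\varepsilon^{-2}|h|_{*,l}^2+C_\eta\,\varepsilon|E|^{3/2}|h|_l^2$$
with $\eta$ small. Since $\varepsilon\|U\|_{L^\infty}\lesssim\delta_0$, Lemma 1(d) gives
$$\tfrac d{dt}\|\nabla^mh\|_{l_m}^2+\frac c{\varepsilon^2}\|\nabla^mh\|_{*,l_m}^2\lesssim\varepsilon\|E\|_{L^\infty}^{3/2}\|\nabla^mh\|_{l_m}^2+\frac{\delta_0}{\varepsilon^2}\|\nabla^mf^\perp\|_{*,M}^2+\varepsilon^2\mathcal D\,\mathcal E_m.$$
By (H) and Gronwall's lemma, $I_h\lesssim\mathcal E_m(s)+\delta_0I$. By (2.5) and (2.6), also $\int_s^t\|\nabla^mS_2\|_-^2\lesssim\delta_0^2I$.

Integrate Proposition 4 against $|\xi|^{2m}d\xi$ and absorb $\delta_0I$. The result no longer refers to the splitting:
$$\sup_{[s,t]}\mathcal E_m+\int_s^t\mathcal D_m\lesssim\mathcal E_m(s)+\int_s^t\mathcal N_m,\tag{5.3}$$
where
$$\mathcal N_m=\|\langle v\rangle\nabla^mS_1\|_M^2+\int|\xi|^{2m}|\hat{\mathcal F}||\mathbf P\hat g|\,d\xi.$$

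We now bound $\mathcal N_m$. By Lemma 1(e) and $\|\nabla U\|_{L^4}^2\lesssim\|U\|_{L^\infty}\|\nabla^2U\|_{L^2}$, the first term is $\lesssim\|U\|_{L^\infty}^2\mathcal E_m$. For $m=1$ it is also
$$\lesssim\|\nabla U\|_{L^2}^2\|\mathbf Pg\|_{L^\infty}^2+\|U\|_{L^6}^2\|\nabla\mathbf Pg\|_{L^3}^2\lesssim\mathcal D\,\mathcal E_1.$$
For $m\ge1$, the second term is $\lesssim(\|\nabla^{m-1}\mathcal F\|_{L^2}+\varepsilon\|\nabla^m\mathcal F\|_{L^2})\mathcal D_m^{1/2}$. By (4.1), (5.1) and Sobolev's inequality,
$$\|\mathcal F\|_{L^2}\lesssim\|U\|_{L^\infty}\mathcal D_0^{1/2},\qquad\|\mathcal F\|_{H^1}\lesssim(\mathcal D\,\mathcal E_1)^{1/2},$$
$$\|\nabla\mathcal F\|_{L^2}\lesssim\Lambda\|\nabla(n,j)\|_{L^2}\lesssim\Lambda(\mathcal D_0\mathcal D_2)^{1/4},\qquad\varepsilon\|\nabla^2\mathcal F\|_{L^2}\lesssim\delta_0\mathcal D^{1/2}.$$
Thus, for every $\eta>0$,
$$\begin{aligned}
\mathcal N_0&\le\eta\mathcal D_0+C_\eta\|U\|_{L^\infty}^2\mathcal E_0,\\
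\mathcal N_1&\le\eta\mathcal D_1+C_\eta\mathcal D\,\mathcal E_1,\\
\mathcal N_2&\le(\eta+C\delta_0)\mathcal D_2+C\|U\|_{L^\infty}^2\mathcal E_2+C_\eta(1+\Lambda^4)\mathcal D_0.
\end{aligned}$$
Apply Gronwall's lemma to (5.3) with $s=0$, first for $m=0$ and then for $m=2$. This proves the first claim.

For $m=1$ we get $\mathcal E_1(t)+\int_s^t\mathcal D_1\le C(K)\mathcal E_1(s)$ for every $s\le t$. Integrate over $s\in[0,t]$ and use $\mathcal E_1\lesssim\mathcal D$. This proves the second claim. ∎

## 6. Dispersion

A subscript $N\in2^{\mathbb Z}$ denotes a smooth Littlewood–Paley projection to $|\xi|\approx N$.

**Lemma 6.** Suppose $\partial_tW+ic|D|W=G$ on $(0,T)\times\mathbb R^3$, with $c\in\mathbb R\setminus\{0\}$. For every $\nu>0$,
$$\|W_N\|_{L^2L^\infty}^2\lesssim\frac{N^2}{|c|}\log\Big(2+\frac{|c|N}\nu\Big)\Big(\|W_N(0)\|_{L^2}^2+\nu\|W_N\|_{L^2L^2}^2+\nu^{-1}\|G_N\|_{L^2L^2}^2\Big).$$

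*Proof.* Add $\nu W$ to both sides and use Duhamel's formula for $e^{-\nu t-ict|D|}$. By the standard dispersive estimate for the wave equation, $e^{-ict|D|}$ localized to frequency $N$ maps $L^1$ to $L^\infty$ with norm $\lesssim N^3(1+|ct|N)^{-1}$.

Hence the $TT^*$ kernel of the homogeneous solution operator is bounded by
$$CN^3e^{-\nu|t-t'|}(1+|c|N|t-t'|)^{-1}.$$
The $TT^*$ kernel of the Duhamel operator, acting on $L^2L^2$, obeys the same bound multiplied by $\nu^{-1}$. The integral of this bound in $t$ is $\lesssim N^2|c|^{-1}\log(2+|c|N/\nu)$. Young's inequality finishes the proof. ∎

**Proposition 7.** Under (H),
$$\|U_N\|_{L^2L^\infty}\lesssim K\min(N^{1/2},N^{-1/2}),\qquad\|E\|_{L^{3/2}L^\infty}\le C(K)K.\tag{6.1}$$
In particular, $\Lambda\lesssim K$.

*Proof.* For $N\le1$, the first bound follows from (5.1) and Bernstein's inequality. For $N>1$, the same argument handles $g_N$, and bounds the longitudinal part of $E_N$ by $CKN^{-3/2}$.

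The transverse modes $W_\pm=\mathbb PE\pm i|D|^{-1}\nabla\times B$ solve $(\partial_t\pm i|D|)W_\pm=-\mathbb Pj$. For $N>1$, (5.1) gives $\|W_{\pm,N}\|_{L^2L^2}\lesssim KN^{-3/2}$ and $\|j_N\|_{L^2L^2}\lesssim KN^{-2}$. Lemma 6 with $\nu=N^{-1/2}$ yields
$$\|(E,B)_N\|_{L^2L^\infty}\lesssim KN^{-3/4}\log^{1/2}(2+N)\lesssim KN^{-2/3}.$$

Next, (5.2) and Bernstein's inequality give
$$\|t^{1/2}E_N\|_{L^2L^\infty}\le C(K)K\max(N^{1/2},N).$$
Splitting the time integral at an optimally chosen point and using Hölder's inequality gives $\|\varphi\|_{L^{3/2}_t}\lesssim\|\varphi\|_{L^2_t}^{2/3}\|t^{1/2}\varphi\|_{L^2_t}^{1/3}$. Hence
$$\|E_N\|_{L^{3/2}L^\infty}\le C(K)K\min(N^{1/2},N^{-1/9}),$$
which is summable in $N$. ∎

## 7. Comparison with the fluid system

**Proposition 8.** Assume (H). Then $\|Z\|_{L^2L^\infty}\le C(K)\sqrt{\varepsilon\log(2/\varepsilon)}$. If $V^\circ$ is a regular solution of (1.2) with norm at most $R$, then
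$$\|V-V^\circ\|_{L^\infty L^2}+\|\nabla(V-V^\circ)\|_{L^2H^{-1}}\le C(K,R)(\varepsilon+\iota).\tag{7.1}$$

*Proof.* In this proof constants may depend on $K$, and in Step 4 also on $R$. Put $\Pi=[\psi_1,g]/(2\varepsilon)$ and $\Xi=[\psi_2,g]/(2\varepsilon)$. By (5.1) and (6.1), we have uniform bounds for

* $V$ and $Z$ in $L^\infty H^2\cap L^2L^\infty$;
* $E$, $\nabla w$, $\nabla\vartheta$ and $\nabla Z$ in $L^2H^1$, and $\nabla B$ in $L^2L^2$;
* $n$, $j$, $\Pi$ and $\Xi$ in $L^2H^2$.

We will repeatedly use that a product of functions in $L^2L^2$ and $L^\infty L^3$ lies in $L^2L^{6/5}\subset L^2\dot H^{-1}$.

*Step 1: acoustic waves.* The conservation laws of (1.1) give
$$\partial_tw=\mathbb P\big(-\nabla\cdot\Pi+\tfrac12(nE+j\times B)\big),\qquad\partial_t\vartheta=-\tfrac25\nabla\cdot\Xi+\tfrac\varepsilon5j\cdot E,\tag{7.2}$$
$$\varepsilon\partial_tp+\tfrac53\nabla\cdot z=\varepsilon G_1,\qquad\varepsilon\partial_tz+\nabla p=\varepsilon G_2.\tag{7.3}$$
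Here
$$G_1=-\tfrac23\nabla\cdot\Xi+\tfrac\varepsilon3j\cdot E,\qquad G_2=(I-\mathbb P)\big(-\nabla\cdot\Pi+\tfrac12(nE+j\times B)\big).$$
So $\partial_tV$ is bounded in $L^2L^2$, and $G_1,G_2$ are bounded in $L^2(H^1\cap\dot H^{-1})$.

Apply Lemma 6 to $p\pm i\sqrt{5/3}\,|D|^{-1}\nabla\cdot z$, with $|c|=\sqrt{5/3}/\varepsilon$ and $\nu=\min(N,N^2)$. We get
$$\|Z_N\|_{L^2L^\infty}^2\lesssim\begin{cases}\varepsilon N^2\log(2/(\varepsilon N)),&N\le1,\\ \varepsilon N^{-1}\log(2/\varepsilon),&N>1.\end{cases}\tag{7.4}$$
Summing over $N$ proves the bound on $Z$.

*Step 2: constitutive laws.* We use two classes of errors. A term $\partial_tc+r$ belongs to

* $\mathscr N$ if $\|c\|_{L^\infty H^2\cap L^2H^2}+\|r\|_{L^2L^2}\lesssim\varepsilon$;
* $\mathscr N'$ if $\|c\|_{L^\infty L^2}+\|\nabla c\|_{L^2L^2}+\|r\|_{L^2\dot H^{-1}}\lesssim\varepsilon$.

A space derivative maps $\mathscr N$ into $\mathscr N'$. All correctors $c$ below are continuous in time.

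Test (1.1) with $\phi_i$ and use (2.7). With $Y$ given by (4.6) in physical variables,
$$\varepsilon^{-1}[\psi_i,g]=-\varepsilon\partial_t[\phi_i,g^\perp]+\big[\phi_i,\,-Y+\psi_3\cdot(u\times B)M+Q(\overline{\mathbf Pg},\mathbf Pg)\big]+R_i,\tag{7.5}$$
where
$$R_i=\big[\phi_i,\,-v\cdot\nabla g^\perp+\Gamma_Ug^\perp+Q(\overline{g^\perp},\mathbf Pg)-\varepsilon qE\cdot\nabla_v\mathbf Pg\big].$$
By Lemmas 1 and 2,
$$|R_i|\lesssim|\nabla g^\perp|_{*,11}+|U|_4\big(|g^\perp|_{*,11}+\varepsilon|E|\big),\qquad|[\phi_i,g^\perp]|\lesssim|g^\perp|_8.$$
Since $k\ge10$, it follows that $R_i-\varepsilon\partial_t[\phi_i,g^\perp]\in\mathscr N$.

Let $\varphi=\mathbf Pg/M$. For small $\lambda$, the two components of $Me^{\lambda\varphi}$ are Maxwellians with the same velocity and temperature, so their collision term vanishes. At order $\lambda^2$ this says $Q(\overline{\mathbf Pg},\mathbf Pg)=-\frac12\mathcal L(M\varphi^2)$. The quadratic collision term in (7.5) is therefore the Gaussian moment $\frac12[\psi_i,M\varphi^2]$.

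The other terms are computed from (2.8), using the invariance of $\mathcal L$ under $O(3)$ and under exchange of species. Modulo $\mathscr N$,
$$\begin{gathered}
\Pi\equiv u\otimes u-\tfrac13|u|^2I-\mu\big(\nabla u+\nabla u^T-\tfrac23(\nabla\cdot u)I\big),\\
\tfrac25\Xi\equiv u\theta-\kappa\nabla\theta,\qquad j\equiv nu+\sigma(E-\tfrac12\nabla n+u\times B).
\end{gathered}\tag{7.6}$$

*Step 3: removing the acoustic terms.* Substitute $u=w+z$ and $\theta=\vartheta+\frac25p$ in (7.6). Let $y=\frac35\nabla\Delta^{-1}\sum_{N>\varepsilon^2}p_N$. By (7.3),
$$z=-\varepsilon\partial_ty+z',\qquad z'=\sum_{N\le\varepsilon^2}z_N+\tfrac35\varepsilon\nabla\Delta^{-1}\sum_{N>\varepsilon^2}(G_1)_N.$$
The Bernstein and Sobolev inequalities give $\|z'\|_{L^2L^\infty}\lesssim\varepsilon$ and $\|y\|_{L^\infty L^\infty}+\|\nabla y\|_{L^\infty H^1}\lesssim1$. By (7.4),
$$\|y\|_{L^2L^\infty}\lesssim\varepsilon^{1/2}\log^{3/2}(2/\varepsilon)\lesssim1.$$
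Moreover $\|y\otimes V\|_{H^2}\lesssim\|y\|_{L^\infty}\|V\|_{H^2}+\|\nabla y\|_{H^1}\|V\|_{L^\infty}$. Therefore
$$z\otimes V=-\varepsilon\partial_t(y\otimes V)+\varepsilon y\otimes\partial_tV+z'\otimes V\in\mathscr N.$$

The other acoustic terms in (7.2) belong to $\mathscr N'$. Indeed, (7.3) and $\nabla\times z=0$ give
$$\begin{aligned}
\Delta p&=-\varepsilon\partial_t\nabla\cdot z+\varepsilon\nabla\cdot G_2,\\
\nabla\cdot(pw)&=-\varepsilon\partial_t(w\cdot z)+\varepsilon(z\cdot\partial_tw+w\cdot G_2),\\
\nabla\cdot(pz)&=-\varepsilon\partial_t\big(\tfrac3{10}p^2+\tfrac12|z|^2\big)+\varepsilon\big(\tfrac35pG_1+z\cdot G_2\big),\\
\mathbb P\nabla\cdot(z\otimes z)&=\tfrac35\varepsilon\,\mathbb P\big(-\partial_t(pz)+pG_2+zG_1\big).
\end{aligned}$$
Also $\varepsilon j\cdot E\in\mathscr N'$. Finally, if $c$ obeys the bounds in $\mathscr N$, then
$$\partial_tc\times B=\partial_t(c\times B)+c\times(\nabla\times E)\in\mathscr N'.$$

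We conclude that $j=J+\partial_tc_3$ and
$$\begin{gathered}
\partial_t(w+c_1)-\mu\Delta w+\mathbb P\nabla\cdot(w\otimes w)=\tfrac12\mathbb P(nE+J\times B)+r_1,\\
\partial_t(\vartheta+c_2)-\kappa\Delta\vartheta+\nabla\cdot(w\vartheta)=r_2,\\
\partial_t(E+c_3)-\nabla\times B=-J,\qquad J=nw+\sigma(E-\tfrac12\nabla n+w\times B)+r_3.
\end{gathered}\tag{7.7}$$
Here $\nabla\cdot c_1=0$. The pairs $(c_1,r_1)$ and $(c_2,r_2)$ obey the bounds in $\mathscr N'$, and $(c_3,r_3)$ obeys those in $\mathscr N$.

*Step 4: stability.* For the fluid solution,
$$\tfrac12\tfrac d{dt}\big(\|(E^\circ,B^\circ)\|_{H^1}^2+\tfrac12\|n^\circ\|_{H^1}^2\big)=-(j^\circ,E^\circ-\tfrac12\nabla n^\circ)_{H^1}.$$
The quadratic part of $j^\circ$ is bounded in $L^2H^1$. Hence $\|j^\circ\|_{L^2H^1}\le C(R)$, and
$$\lambda:=\|V\|_{L^\infty}+\|V^\circ\|_{L^\infty}+\|j^\circ\|_{L^3}$$
is bounded in $L^2_t$.

Define the corrected differences
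$$\tilde w=w+c_1-w^\circ,\quad\tilde\vartheta=\vartheta+c_2-\vartheta^\circ,\quad\tilde E=E+c_3-E^\circ,\quad\tilde B=B-B^\circ,\quad\tilde n=\nabla\cdot\tilde E.$$
With unmarked norms in $L^2_x$, put
$$\begin{aligned}
\mathsf e^2&=\|(\tilde w,\tilde\vartheta,\tilde E,\tilde B)\|^2+\tfrac12\|\tilde n\|^2,\\
\mathsf d^2&=\|\nabla(\tilde w,\tilde\vartheta)\|^2+\|\tilde E-\tfrac12\nabla\tilde n\|^2,\qquad\mathsf b=\|\nabla\tilde B\|_{H^{-1}},\\
\mathsf r&=\lambda(\mathsf e+\varepsilon)+\|\nabla(c_1,c_2)\|+\|c_3\|_{H^2}+\|(r_1,r_2)\|_{\dot H^{-1}}+\|r_3\|.
\end{aligned}$$
Then $\|V-V^\circ\|\lesssim\mathsf e+\varepsilon$ and $\|\tilde E\|+\|\tilde n\|_{H^1}\lesssim\mathsf d$. The differences of the quadratic fluxes are $O(\mathsf r)$ in $L^2$, and so is $J-j^\circ-\sigma(\tilde E-\frac12\nabla\tilde n)$.

For the Lorentz force, write $J\times B-j^\circ\times B^\circ=(J-j^\circ)\times B+j^\circ\times\tilde B$. This gives
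$$|(nE-n^\circ E^\circ+J\times B-j^\circ\times B^\circ,\tilde w)|\lesssim(\mathsf d+\mathsf r)\lambda\mathsf e+\|j^\circ\|_{L^3}\|\tilde B\|\|\tilde w\|_{L^6}\lesssim\mathsf r(\mathsf d+\mathsf r).$$
Since $\partial_t\tilde B+\nabla\times\tilde E=\nabla\times c_3$, we also have
$$\tfrac12\tfrac d{dt}\big(\|(\tilde E,\tilde B)\|^2+\tfrac12\|\tilde n\|^2\big)=-(J-j^\circ,\tilde E-\tfrac12\nabla\tilde n)+(c_3,\nabla\times\tilde B).$$
Adding the energy identities for $\tilde w$ and $\tilde\vartheta$, we obtain
$$\tfrac d{dt}\mathsf e^2+c\,\mathsf d^2\lesssim\mathsf r(\mathsf d+\mathsf b+\mathsf r).$$

The two Maxwell equations also give
$$\tfrac d{dt}(\tilde E,\nabla\times\tilde B)_{H^{-1}}\ge\tfrac12\mathsf b^2-C(\mathsf d^2+\mathsf r^2).$$
For a small $\eta>0$, the functional $\mathsf e_1^2=\mathsf e^2-\eta(\tilde E,\nabla\times\tilde B)_{H^{-1}}$ is equivalent to $\mathsf e^2$ and satisfies
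$$\tfrac d{dt}\mathsf e_1^2+c(\mathsf d^2+\mathsf b^2)\lesssim\mathsf r^2.$$
Now $\mathsf e(0)\lesssim\varepsilon+\iota$, and $\mathsf r-\lambda\mathsf e$ is $O(\varepsilon)$ in $L^2_t$. Gronwall's lemma proves (7.1). ∎

## 8. Proofs of the theorems

### Proof of Theorem A

**Global existence.** Consider an interval on which $K\le\delta_0$ and $\int\|E\|_{L^\infty}^{3/2}\le1$. There (H) holds, and Proposition 7 gives $\Lambda\lesssim1$. Propositions 5 and 7 then give
$$K+\|E\|_{L^{3/2}L^\infty}\le C\|U_0\|_X.$$
For small $\delta_*$ this strictly improves both assumptions. By continuity and Lemma 3, the solution is global and unique. Estimate (1.3) follows from (5.1) and (5.2).

**The fluid solution.** Fix $U_0$ and let $\varepsilon\to0$. The functions $V$ are bounded in $L^\infty H^2\cap L^2L^\infty$ by $C\|U_0\|_X$. Also $\partial_tV$ and $J$ are bounded in $L^2L^2$. Along a subsequence, $V$ therefore converges locally uniformly on $[0,\infty)\times\mathbb R^3$, and $J$ converges weakly.

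System (7.7) was derived without reference to a fluid solution. Passing to the limit in it gives a regular solution $V^\circ$ of (1.2) with $V^\circ(0)=V(0)$. Proposition 8 now gives (1.4) for every $\varepsilon\in(0,1]$.

**Sharpness.** Take $E_0=B_0=0$ and $g_0=\varphi(x)\,qv_1M\mathbf 1_{|v|\le L}$, with $\varphi\in C_c^\infty$ small and nonzero. Then $\mathbf Pg_0=0$, so we may take $V^\circ=0$ in (7.1). Thus $V=O(\varepsilon)$ in $L^\infty L^2$. Since $\sigma>0$, we have $[\phi_3,g_0]\ne0$ for large $L$.

By (7.5) and Ampère's law, $\partial_t(E-\varepsilon[\phi_3,g^\perp])$ is $O(\varepsilon)$ in $L^2(0,1;H^{-1})$. By (1.3), there is $t\le\varepsilon$ with $\|[\phi_3,g^\perp(t)]\|_{L^2}\lesssim\varepsilon^{1/2}$. At that time,
$$\|E(t)+\varepsilon[\phi_3,g_0]\|_{H^{-1}}\lesssim\varepsilon^{3/2}.$$
Hence $\sup_t\|V-V^\circ\|_{L^2}\ge c\varepsilon$ for small $\varepsilon$. ∎

### Proof of Theorem B

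Suppose (H) holds on $[0,T']$ with $T'<T$, and that $\varepsilon+\iota\le1$. For dyadic $N\ge1$, write
$$V=V^\circ_{\le N}+(V-V^\circ)_{\le N}+V_{>N}.$$
Bernstein's inequality, (7.1) and (6.1) give
$$\|V\|_{L^2L^\infty}\le CR+C(K,R)\big(N^{3/2}(\varepsilon+\iota)+N^{-1/2}\big).$$
Choose $N\approx(\varepsilon+\iota)^{-1/2}$. We have $|U|_4\lesssim|V|+|Z|+|g^\perp|_4$. The last two terms are $O(\varepsilon^{1/4})$ in $L^2L^\infty$, with a constant depending on $K$. Interpolating (7.1) with the $H^2$ bounds gives
$$\|V-V^\circ\|_{L^\infty H^{7/4}}\le C(K,R)(\varepsilon+\iota)^{1/8}.$$
Therefore
$$\Lambda\le C_0R+C(K,R)(\varepsilon+\iota)^{1/8},\tag{8.1}$$
where $C_0$ does not depend on $K$.

Let $K_*=C(C_0R+1)\,R$, where $C(\cdot)$ is the function in the first estimate of (5.2). Make the bootstrap assumptions
$$K\le2K_*,\qquad\varepsilon\int_0^{T'}\|E\|_{L^\infty}^{3/2}dt\le1.$$
If $2\varepsilon_RK_*\le\delta_0$, they hold for small $T'$ and imply (H). If $\varepsilon_R$ is small enough, (8.1) gives $\Lambda\le C_0R+1$, so $K\le K_*$ by Proposition 5. Proposition 7 gives
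$$\varepsilon\int_0^{T'}\|E\|_{L^\infty}^{3/2}dt\le\varepsilon C(K_*)\le\tfrac12.$$
Both assumptions are strictly improved. By continuity and Lemma 3, the solution exists and is unique on $[0,T)$. Propositions 5 and 8 give (1.3) and (1.4). ∎
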